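\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\st}{\ : \ }
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Marg}{Marg}
\DeclareMathOperator{\Many}{Many}

\begin{document}

\title{Correlated Catalysis for Arbitrary Entangled States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a quantum state shared by any number of parties. We prove that LOCC can convert $\rho$ into $\sigma$ with the help of a correlated catalyst if and only if it can convert many copies of $\rho$ into equally many systems whose marginals approximate $\sigma$. Ganardi, Kondra and Streltsov established this equivalence for bipartite distillable states and left the general case open.

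The proof shows that finitely many copies of $\rho$ suffice to build a permanent substitute for any catalyst, even when the catalyst itself cannot be prepared from $\rho$.

We deduce that correlated catalysts increase neither the distillable entanglement nor the distillable key of any state. We also prove that the Bell nonlocality of a bipartite state can be activated by catalysts only if some tensor power of the state is nonlocal.
\end{abstract}

\maketitle

\section{Introduction}

Catalysis and the joint processing of many copies are the two standard ways to enlarge the set of state conversions that distant parties can perform. Jonathan and Plenio \cite{JP} discovered that a conversion which is impossible under local operations and classical communication (LOCC) may become possible if the parties borrow an entangled state and give it back afterwards. It is natural to ask whether such a loan achieves anything that many copies of the input could not.

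Let $\rho$ and $\sigma$ be states of finite dimensional systems $S$ and $T$, each divided among the same parties. A \emph{catalytic conversion} of $\rho$ into $\sigma$ consists of a state $\tau$ of a further shared system $C$ and an LOCC channel $\Lambda$ from $SC$ to $TC$ such that
\begin{equation}\label{eq:cat}
 \tr_T \Lambda(\rho\otimes\tau)=\tau
 \qquad\text{and}\qquad
 \tr_C \Lambda(\rho\otimes\tau)=\sigma .
\end{equation}
The state $\tau$ is called a \emph{correlated catalyst}, since $\Lambda(\rho\otimes\tau)$ need not equal $\sigma\otimes\tau$. We write $\Cat(\rho)$ for the closure of the set of states $\sigma$ obtained in this way.

For the asymptotic setting, let $\omega_1,\dots,\omega_n$ denote the marginals of a state $\omega$ on $n$ copies of $T$. We write $\sigma\in\Marg(\rho)$ if for every $\e>0$ there are an integer $n$ and an LOCC channel $\Gamma$ from $S^n$ to $T^n$ such that $\omega=\Gamma(\rho^{\otimes n})$ satisfies
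\[
 \|\omega_j-\sigma\|_1\leq\e \qquad (1\leq j\leq n).
\]
This relation is known as \emph{reducibility in the marginals}.

A construction which goes back to Duan, Feng, Li and Ying \cite{DFLY} and to Shiraishi and Sagawa \cite{SS} turns a protocol on $n$ copies into a catalyst, see also \cite{KDS,LS}. It gives
\begin{equation}\label{eq:known}
 \Marg(\rho)\subseteq\Cat(\rho).
\end{equation}
Ganardi, Kondra and Streltsov \cite{GKS} proved the converse for bipartite distillable states. In that case the parties can distil Bell pairs, use them to prepare the catalyst, and then reuse it as often as they like. They left open whether the equivalence holds without distillability. The obstacle is that a bound entangled state \cite{HHH} may be unable to produce its own catalyst. For instance, if $\rho$ has positive partial transpose (PPT), then so does everything that LOCC makes from copies of $\rho$, whereas $\tau$ is unrestricted.

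Our main result removes the hypothesis. We show in Theorem \ref{thm:main} that
\[
 \Cat(\rho)=\Marg(\rho)
\]
for every state $\rho$ and every number of parties, even if infinite dimensional catalysts are allowed.

We make no attempt to prepare $\tau$. Instead the parties run the catalytic protocol with a faithful product state in the place of $\tau$, measure its first outputs, and decide from the outcomes whether to keep the system $C$ or to start again. For a suitable decision rule, the state that they keep imitates $\tau$ at all later times (Theorem \ref{thm:substitute}). The underlying probabilistic fact is the merging of opinions of Blackwell and Dubins \cite{BD}, which has been applied to the stability of quantum filters by van Handel \cite{vH}.

When $C$ is finite dimensional and $\Lambda(\rho\otimes\tau)=\sigma\otimes\tau$, the method controls the whole output and not just its marginals. By Corollary \ref{cor:exact}, for every $\e>0$ there is a number $n_0$ such that LOCC achieves
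\[
 \rho^{\otimes(n+n_0)}\longrightarrow\sigma^{\otimes n}
\]
with error $\e$ for all $n$.

In section \ref{sec:rates} we identify the catalytic conversion rate of any pair of states with the marginal rate. We also show that the distillable entanglement $E_D$ and the distillable key $K_D$ satisfy
\[
 \sigma\in\Cat(\rho)\ \Longrightarrow\ E_D(\sigma)\leq E_D(\rho)\ \text{ and }\ K_D(\sigma)\leq K_D(\rho).
\]
That catalysts do not help entanglement distillation was known for distillable states \cite{GKS}, and for PPT states by a theorem of Lami, Regula and Streltsov \cite{LRS}. The remaining states are those which are bound entangled but not PPT, and Faisal \cite{Faisal} has recently proved that they exist. For the key, our result includes the bound entangled states with $K_D>0$ of \cite{HHHO}.

Section \ref{sec:marginal} concerns two stronger kinds of assistance: several catalysts which may become correlated with each other, and a sublinear amount of entanglement which need not be returned. Using an entropic argument of Piani \cite{Piani}, which is also the basis of \cite{LRS}, we show that neither gives access to a state that cannot be approximated from copies of $\rho$ alone.

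Finally we consider protocols without communication. Palazuelos \cite{Pal} found Bell local states with a nonlocal tensor power, and Bavaresco, Brunner, Girardin, Lipka-Bartosik and Sekatski \cite{BBGLS} showed that the nonlocality of such states can be activated by a catalyst. We prove the converse in Theorem \ref{thm:bell}, so that for bipartite states
\[
 \rho\text{ is catalytically nonlocal}\iff\rho^{\otimes n}\text{ is nonlocal for some }n.
\]

\section{Background}\label{sec:background}

We fix the number of parties. A \emph{system} is a tensor product of separable Hilbert spaces, one for each party, and a \emph{state} is a density operator on it. Input and output systems are always finite dimensional. The catalyst $C$ may be infinite dimensional unless we say otherwise. Distances between states refer to the trace norm, and closures are taken on a fixed output system. We write $\Phi$ for the state of a Bell pair.

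An LOCC protocol has finitely many rounds. In each round one party applies a local instrument with finitely many outcomes, chosen according to the earlier messages, and announces the outcome. In particular, the parties can prepare product states and share randomness.

By applying a uniformly random cyclic shift to $n$ outputs, they can replace each marginal $\omega_j$ by the \emph{average marginal}
\[
 \overline\omega=\frac1n\sum_{j=1}^n\omega_j .
\]
So in the definition of $\Marg(\rho)$ it is enough to require $\|\overline\omega-\sigma\|_1\leq\e$. It is also enough to produce $(1-\e)n$ outputs, as is allowed in \cite{GKS}, because filling the other places with product states moves the average marginal by at most $2\e$.

We will need a third set of states,
\[
 \Many(\rho)=\overline{\{\Gamma(\rho^{\otimes n})\st n\geq1,\ \Gamma\text{ LOCC}\}} .
\]
It is convex on each output system, and it is stable under tensor products and LOCC.

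On the output system $T$ we fix a measurement $(M_x)_{x\in X}$, with $X$ finite, which is a tensor product of informationally complete local measurements. It can be performed by LOCC, and the operators $M_x$ span all operators on $T$. Hence
\[
 \|Y\|_M=\sum_{x\in X}|\tr(M_xY)|
\]
is a norm on the self-adjoint operators, and $\|Y\|_M\leq\|Y\|_1$.

The next proposition is rejection sampling, in the form in which we use it.

\begin{prop}\label{prop:rejection}
Suppose that an LOCC protocol on $\rho^{\otimes N}$ has finitely many outcomes $w$, with unnormalized output states $\xi_w$. Let $f$ be a function with $0\leq f\leq K$ and $\sum_w f(w)\tr\xi_w=1$. Then for every $k\geq 1$, LOCC can convert $\rho^{\otimes kN}$ into a state within distance $2(1-1/K)^k$ of $\sum_wf(w)\xi_w$.
\end{prop}

\begin{proof}
The parties run the protocol and accept the outcome $w$ with probability $f(w)/K$. A trial is accepted with probability $1/K$, and conditionally on acceptance its output is $\sum_wf(w)\xi_w$. They make $k$ independent trials and keep the first accepted output. With probability $(1-1/K)^k$ there is none, and they output a product state.
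\end{proof}

\section{A substitute for the catalyst}\label{sec:substitute}

Throughout this section $(\Lambda,\tau)$ is a catalytic conversion of $\rho$ into $\sigma$. We regard $\Lambda$ as a machine with memory $C$, which at each step consumes a fresh copy of $\rho$ and emits a copy of $T$. Let $\Omega_n(\xi)$ be the joint state of the first $n$ outputs when the memory starts in the state $\xi$. By \eqref{eq:cat} and induction, all $n$ marginals of $\Omega_n(\tau)$ equal $\sigma$.

Suppose that every output is measured with $(M_x)$. The memory then evolves under the completely positive maps
\[
 \cl E_x(\xi)=\tr_T\big[(M_x\otimes I)\Lambda(\rho\otimes\xi)\big].
\]
Their sum is trace-preserving and fixes $\tau$. For a word $w=x_1\cdots x_n$ we put $\cl E_w=\cl E_{x_n}\circ\cdots\circ\cl E_{x_1}$. If $\xi$ is a positive trace class operator, Kolmogorov's extension theorem provides a unique measure $P_\xi$ on $X^{\N}$ which gives the set of sequences beginning with $w$ the mass
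\begin{equation}\label{eq:law}
 P_\xi(w)=\tr\cl E_w(\xi)=\tr\big[(M_{x_1}\otimes\cdots\otimes M_{x_n})\,\Omega_n(\xi)\big].
\end{equation}
The map $\xi\mapsto P_\xi$ extends to a positive linear map on the self-adjoint trace class operators. Splitting $\xi$ into its positive and negative parts, we see that the total variation norm satisfies
\begin{equation}\label{eq:contract}
 \|P_\xi\|\leq\|\xi\|_1 .
\end{equation}

Let $\gamma$ be a state of $C$ which is a product of faithful local states. When $C$ is finite dimensional we take the maximally mixed state.

\begin{lemma}\label{lem:ac}
The measure $P_\tau$ is absolutely continuous with respect to $P_\gamma$.
\end{lemma}

\begin{proof}
Let $\Pi_k$ be the spectral projection of $\gamma$ for the interval $[1/k,1]$. Then $\Pi_k\tau\Pi_k\leq\Pi_k\leq k\gamma$, so $P_{\Pi_k\tau\Pi_k}$ vanishes on every $P_\gamma$-null set. Since $\gamma$ is faithful, $\Pi_k\tau\Pi_k$ tends to $\tau$ in trace norm. By \eqref{eq:contract}, $P_\tau$ vanishes on these sets too.
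\end{proof}

Let $f=dP_\tau/dP_\gamma$, and let $f_N$ be its conditional expectation under $P_\gamma$ given the first $N$ letters. Thus $f_N(w)=P_\tau(w)/P_\gamma(w)$ for $w\in X^N$, where we set $f_N(w)=0$ if $P_\gamma(w)=0$. Define
\begin{equation}\label{eq:tauN}
 \tau^{(N)}=\sum_{w\in X^N}f_N(w)\,\cl E_w(\gamma).
\end{equation}
This operator is positive and its trace is $\int f_N\,dP_\gamma=1$.

\begin{lemma}\label{lem:merge}
We have $\|P_{\tau^{(N)}}-P_\tau\|\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $\theta^N:X^\N\to X^\N$ be the map that deletes the first $N$ letters. By \eqref{eq:law}, $P_{\cl E_w(\xi)}(v)=P_\xi(wv)$ for all words $w$ and $v$. It follows that
\[
 P_{\tau^{(N)}}(v)=\sum_{w\in X^N}f_N(w)P_\gamma(wv),
\]
so $P_{\tau^{(N)}}$ is the image of the measure $f_NP_\gamma$ under $\theta^N$. In the same way, since $\sum_{w\in X^N}\cl E_w(\tau)=\tau$, the measure $P_\tau$ is the image of $P_\tau=fP_\gamma$ under $\theta^N$. Taking images does not increase the total variation norm, and therefore
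\[
 \|P_{\tau^{(N)}}-P_\tau\|\leq\|f_N-f\|_{L^1(P_\gamma)} .
\]
The right hand side tends to $0$ by the martingale convergence theorem.
\end{proof}

We can now construct the substitute. The point of the statement is that $n_0$ does not depend on $n$.

\begin{thm}\label{thm:substitute}
For every $\e>0$ and $\ell\geq1$ there are an integer $n_0$ and a state $\tau'$ of $C$, obtained from $\rho^{\otimes n_0}$ by LOCC, with the following properties.
\begin{enumerate}
\item For every $n$ and every set of at most $\ell$ outputs, the restrictions of $\Omega_n(\tau')$ and $\Omega_n(\tau)$ to these outputs are within distance $\e$.
\item If $C$ is finite dimensional, then $\|\Omega_n(\tau')-\Omega_n(\tau)\|_1\leq\e$ for every $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\delta>0$, and use Lemma \ref{lem:merge} to choose $N$ with $\|P_{\tau^{(N)}}-P_\tau\|\leq\delta$. Consider the LOCC protocol which prepares $\gamma$, runs the machine for $N$ steps and measures the outputs. It consumes $\rho^{\otimes N}$, and for the outcome $w$ it leaves the memory in the unnormalized state $\cl E_w(\gamma)$. The function $f_N$ is bounded, since $X^N$ is finite. So by Proposition \ref{prop:rejection} and \eqref{eq:tauN}, LOCC can prepare a state $\tau'$ with $\|\tau'-\tau^{(N)}\|_1\leq\delta$ from finitely many copies of $\rho$. By \eqref{eq:contract},
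\begin{equation}\label{eq:close}
 \|P_{\tau'-\tau}\|\leq2\delta .
\end{equation}

Tensor powers of the measurement $(M_x)$ are informationally complete. Hence there is a constant $c_\ell$ such that the distance between two states of $T^j$, $j\leq\ell$, is at most $c_\ell$ times the $\ell^1$ distance between their outcome distributions. For the two restrictions in (1), these distributions are marginals of $P_{\tau'}$ and $P_\tau$. So the restrictions are within distance $2c_\ell\delta$.

Now assume that $C$ is finite dimensional, and consider the two seminorms
\[
 \xi\mapsto\|P_\xi\|\qquad\text{and}\qquad\xi\mapsto\sup_n\|\Omega_n(\xi)\|_1
\]
on its self-adjoint operators. The second is finite, being at most $\|\xi\|_1$. If $P_\xi=0$, then $\Omega_n(\xi)=0$ for all $n$, by \eqref{eq:law} and informational completeness. Thus the second seminorm vanishes on the kernel of the first. As the space is finite dimensional, there is a constant $c$ with $\sup_n\|\Omega_n(\xi)\|_1\leq c\|P_\xi\|$ for all $\xi$. By \eqref{eq:close}, the distance in (2) is at most $2c\delta$.

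Neither $c_\ell$ nor $c$ depends on $\delta$, so it remains to take $\delta$ small enough.
\end{proof}

\begin{thm}\label{thm:main}
For every state $\rho$ of any number of parties,
\[
 \Cat(\rho)=\Marg(\rho).
\]
\end{thm}

\begin{proof}
The inclusion \eqref{eq:known} follows from Proposition \ref{prop:block}. For the other one, since $\Marg(\rho)$ is closed, it suffices to consider a state $\sigma$ satisfying \eqref{eq:cat}. Take $\tau'$ and $n_0$ from Theorem \ref{thm:substitute}, with $\ell=1$. Given $n+n_0$ copies of $\rho$, the parties prepare $\tau'$, run the machine for $n$ steps, and add $n_0$ outputs in a product state. The average marginal of the result is within distance $\e+2n_0/(n+n_0)$ of $\sigma$, and this is at most $2\e$ for large $n$.
\end{proof}

The catalysts of Proposition \ref{prop:block} have a special form, which gives the following.

\begin{cor}
The set $\Cat(\rho)$ does not change if we only allow finite dimensional catalysts which LOCC can prepare from copies of $\rho$.
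\end{cor}

For catalysts that are returned uncorrelated we have $\Omega_n(\tau)=\sigma^{\otimes n}$, and Theorem \ref{thm:substitute}(2) reads as follows.

\begin{cor}\label{cor:exact}
Suppose that LOCC converts $\rho\otimes\tau$ into $\sigma\otimes\tau$ for some finite dimensional state $\tau$. Then for every $\e>0$ there is an integer $n_0$ such that, for all $n$, LOCC converts $\rho^{\otimes(n+n_0)}$ into a state within distance $\e$ of $\sigma^{\otimes n}$.
\end{cor}

Martingale convergence comes with no rate. Nevertheless, the number of copies in Theorem \ref{thm:main} can be bounded in terms of the dimension of the catalyst, independently of $\Lambda$.

\begin{prop}
Suppose that $C$ has finite dimension $K\geq2$, and let $0<\delta\leq1/2$. Then for some
\[
 m\leq(K/\delta)^{O(\delta^{-2}\ln K)},
\]
LOCC converts $\rho^{\otimes m}$ into a state $\omega$ of $T^m$ with $\|\overline\omega-\sigma\|_M\leq5\delta$.
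\end{prop}

\begin{proof}
Since $\tau\leq K\gamma$, we have $f_N\leq K$. So the numbers $h_N=\int f_N\ln f_N\,dP_\gamma$ lie in $[0,\ln K]$. By Pinsker's inequality,
\[
 h_{N+n}-h_N=\int f_{N+n}\ln\frac{f_{N+n}}{f_N}\,dP_\gamma\geq\frac12\|f_{N+n}-f_N\|_{L^1(P_\gamma)}^2 .
\]
Put $k=\lceil K\ln(1/\delta)\rceil$, $b=\lceil k/\delta\rceil$ and $s=\lceil2\delta^{-2}\ln K\rceil$. For at least one of the values $N=(1+b)^i$, $0\leq i<s$, we have $h_{N+bN}-h_N\leq\delta^2/2$. As in Lemma \ref{lem:merge}, the laws of the first $bN$ letters under $P_{\tau^{(N)}}$ and $P_\tau$ are then within distance $\delta$.

By Proposition \ref{prop:rejection}, $kN$ copies of $\rho$ suffice to prepare $\tau^{(N)}$ with error $2\delta$. Running the machine from this state gives $bN$ outputs, each within $3\delta$ of $\sigma$ for the norm $\|\cdot\|_M$. Adding $kN\leq\delta bN$ outputs in a product state moves the average by at most $2\delta$. The total number of copies is $m=(k+b)N\leq2(1+b)^s$.
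\end{proof}

The state $\tau'$ need not be close to $\tau$. Indeed, an idle Bell pair can be added to any catalyst, and a PPT input cannot approximate it. One might hope instead to dispense with the rejection step, and simply let the machine relax from a well chosen separable state. This does not work.

\begin{example}
Let $\rho=\Phi\otimes\Phi$, and let the memory consist of a pair of qubits and a classical switch. If the switch is on, the parties measure the stored pair in a randomly chosen Pauli basis and check that the outcomes are consistent with $\Phi$. If they are, the parties store one input pair and emit the other. If not, they turn the switch off. Whenever the switch is off, it stays off and the output is $|01\rangle$.

With $\Phi$ stored and the switch on, this is a catalytic conversion of $\rho$ into $\Phi$. A separable pair passes the test with probability at most $2/3$. So if the memory starts in a separable state, then no output ever has overlap more than $2/3$ with $\Phi$.
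\end{example}

\section{Conversion rates and distillation}\label{sec:rates}

For two states $\rho$ and $\sigma$, the marginal and the catalytic conversion rates are
\[
 R_{\rm marg}(\rho,\sigma)=\inf_{\e>0}\sup\Big\{\frac mn\st\omega=\Gamma(\rho^{\otimes n}),\ \max_{1\leq j\leq m}\|\omega_j-\sigma\|_1\leq\e\Big\}
\]
and
\[
 R_{\rm cat}(\rho,\sigma)=\inf_{\e>0}\sup\Big\{\frac mn\st\omega\in\Cat(\rho^{\otimes n}),\ \|\omega-\sigma^{\otimes m}\|_1\leq\e\Big\}.
\]
Here $n\geq1$, $m\geq0$, the channel $\Gamma$ is LOCC and $\omega$ is a state of $T^m$.

\begin{thm}
For all states $\rho$ and $\sigma$ we have $R_{\rm cat}(\rho,\sigma)=R_{\rm marg}(\rho,\sigma)$. The same value is obtained if the error in the definition of $R_{\rm cat}$ is measured on the marginals only.
\end{thm}

\begin{proof}
Let $\omega\in\Cat(\rho^{\otimes n})$ have $m$ marginals, each within $\e$ of $\sigma$. By Theorem \ref{thm:main}, for some $k$, LOCC converts $\rho^{\otimes nk}$ into $k$ blocks which are each within $\e$ of $\omega$. These contain $mk$ outputs, each within $2\e$ of $\sigma$. So both catalytic rates are at most $R_{\rm marg}(\rho,\sigma)$.

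Conversely, let $a,b$ be positive integers with $b/a<R_{\rm marg}(\rho,\sigma)$, and let $\e>0$. There is an LOCC protocol with $n$ inputs and $m\geq nb/a$ outputs, all of whose marginals equal a state $\sigma'$ with $\|\sigma'-\sigma\|_1\leq\e/b$. Run it $b$ times independently and group together the $j$-th outputs of all runs. As $nb\leq ma$, this converts $m$ copies of $\rho^{\otimes a}$ into $m$ blocks with marginals $\sigma'^{\otimes b}$. By Proposition \ref{prop:block}, $\sigma'^{\otimes b}\in\Cat(\rho^{\otimes a})$, and this state is within $\e$ of $\sigma^{\otimes b}$. Hence $R_{\rm cat}(\rho,\sigma)\geq b/a$.
\end{proof}

In the rest of this section there are two parties, and entropies are in bits. Given a state $\omega$ of $AB$, let
\[
 I(\omega)=-H(A|B)
\]
be its coherent information. If $A$ and $B$ contain designated key registers, let $U$ and $V$ be the results of measuring them, let $E$ be a system purifying $\omega$, and put
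\[
 J(\omega)=H(U|E)-H(U|V).
\]
The state is a \emph{private state} with $m$ bits if $U=V$ is uniform on $\{0,1\}^m$ and independent of $E$. The distillable entanglement $E_D(\rho)$ is the supremum of the numbers $r$ such that LOCC converts $\rho^{\otimes n}$ into $\lfloor rn\rfloor$ Bell pairs with an error tending to $0$. The distillable key $K_D(\rho)$ is defined likewise, with private states as targets. It coincides with the secret key rate against an adversary who holds a purification \cite{HHHO}.

Both quantities are nonincreasing under LOCC, and are multiplied by $n$ when $\rho$ is replaced by $\rho^{\otimes n}$. We use two further facts. The first is the pair of inequalities of Devetak and Winter \cite{DW},
\begin{equation}\label{eq:DW}
 I(\omega)\leq E_D(\omega),\qquad J(\omega)\leq K_D(\omega).
\end{equation}
The second follows from the continuity of the conditional entropy \cite{AF}: if the distance from $\omega^{(n)}$ to $\lfloor rn\rfloor$ Bell pairs (respectively, to a private state with $\lfloor rn\rfloor$ bits) tends to $0$, then
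\begin{equation}\label{eq:AF}
 I(\omega^{(n)})=rn+o(n)\qquad\big(\text{respectively, }J(\omega^{(n)})=rn+o(n)\big).
\end{equation}

\begin{lemma}\label{lem:IJ}
If $\sigma\in\Cat(\rho)$, then $I(\sigma)\leq E_D(\rho)$ and $J(\sigma)\leq K_D(\rho)$.
\end{lemma}

\begin{proof}
Let $\omega=\Gamma(\rho^{\otimes n})$ be a state of $T^n$, with $\Gamma$ LOCC. By strong subadditivity, $I(\omega)\geq\sum_jI(\omega_j)$. If $E$ purifies $\omega$, then $E$ and the outputs other than the $j$-th form a system $E_j$ which purifies $\omega_j$. By the chain rule and data processing,
\[
 H(U_1\cdots U_n|E)=\sum_jH(U_j|U_1\cdots U_{j-1}E)\geq\sum_jH(U_j|E_j).
\]
Also $H(U_1\cdots U_n|V_1\cdots V_n)\leq\sum_jH(U_j|V_j)$, and so $J(\omega)\geq\sum_jJ(\omega_j)$. Now \eqref{eq:DW} gives
\[
 \frac1n\sum_jI(\omega_j)\leq E_D(\rho),\qquad\frac1n\sum_jJ(\omega_j)\leq K_D(\rho).
\]
By Theorem \ref{thm:main} all the $\omega_j$ can be taken arbitrarily close to $\sigma$, and the functions $I$ and $J$ are continuous on the states of $T$.
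\end{proof}

\begin{thm}
For every bipartite state $\rho$, the rates $E_D(\rho)$ and $K_D(\rho)$ are unchanged if the distillation protocols may use correlated catalysts. Moreover, every $\sigma\in\Cat(\rho)$ satisfies $E_D(\sigma)\leq E_D(\rho)$ and $K_D(\sigma)\leq K_D(\rho)$.
\end{thm}

\begin{proof}
A catalytic distillation at rate $r$ produces states $\omega^{(n)}\in\Cat(\rho^{\otimes n})$ which satisfy \eqref{eq:AF}. Lemma \ref{lem:IJ}, applied to $\rho^{\otimes n}$, shows that $r\leq E_D(\rho)$, respectively $r\leq K_D(\rho)$.

If $\sigma\in\Cat(\rho)$ and $\Gamma$ is LOCC, then $\Gamma(\sigma^{\otimes n})\in\Cat(\rho^{\otimes n})$, as one sees by using $n$ independent catalysts. So every distillation from $\sigma$ is a catalytic distillation from $\rho$.
\end{proof}

\section{Marginal catalysts and sublinear entanglement}\label{sec:marginal}

We return to an arbitrary number of parties. All systems in this section are finite dimensional. The relative entropy of entanglement of a state $\tau$ is
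\[
 E_R(\tau)=\min\{D(\tau\|\gamma)\st\gamma\text{ fully separable}\},
\]
where $D(\tau\|\gamma)=\tr\tau(\ln\tau-\ln\gamma)$. In the next result the auxiliary state $\tau$ is consumed. The proof applies Piani's chain rule argument \cite{Piani} to the set $\Many(\rho)$.

\begin{thm}\label{thm:sublinear}
Suppose that LOCC converts $\rho^{\otimes n}\otimes\tau$ into a state $\omega$ of $T^m$. Then there is a state $\sigma'\in\Many(\rho)$ such that
\[
 \|\overline\omega-\sigma'\|_M^2\leq\frac{2E_R(\tau)}m .
\]
\end{thm}

\begin{proof}
Let $\gamma$ be a separable state attaining $E_R(\tau)$, and let $\omega'$ be the output of the same protocol on $\rho^{\otimes n}\otimes\gamma$. Note that LOCC produces $\omega'$ from $\rho^{\otimes n}$ alone. Let $P$ and $Q$ be the distributions on $X^m$ obtained by measuring all outputs of $\omega$ and $\omega'$. By data processing, $D(P\|Q)\leq E_R(\tau)$.

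Let $w$ be a word of length $j<m$ with $P(w)>0$. Then also $Q(w)>0$. Denote by $\sigma_w$ and $\sigma'_w$ the states of output $j+1$ in $\omega$ and in $\omega'$, conditioned on the first $j$ outcomes being $w$. Proposition \ref{prop:rejection}, with the function which equals $1/Q(w)$ at $w$ and $0$ elsewhere, shows that $\sigma'_w\in\Many(\rho)$.

As $w$ runs over all such words, of all lengths $0\leq j<m$, the weights $P(w)/m$ add up to $1$. We have
\[
 \overline\omega=\sum_w\frac{P(w)}m\,\sigma_w,\qquad\text{and we set}\qquad\sigma'=\sum_w\frac{P(w)}m\,\sigma'_w\in\Many(\rho).
\]
The chain rule, Pinsker's inequality and convexity now give
\[
 D(P\|Q)\geq\frac12\sum_wP(w)\,\|\sigma_w-\sigma'_w\|_M^2\geq\frac m2\,\|\overline\omega-\sigma'\|_M^2 .\qedhere
\]
\end{proof}

Following \cite{LMP}, we say that a channel $\Lambda$ from $SC_1\cdots C_r$ to $TC_1\cdots C_r$ converts $\rho$ into $\sigma$ with \emph{marginal catalysts} $\tau_1,\dots,\tau_r$ if the marginals of
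\[
 \Lambda(\rho\otimes\tau_1\otimes\cdots\otimes\tau_r)
\]
on $T,C_1,\dots,C_r$ are $\sigma,\tau_1,\dots,\tau_r$. The case $r=1$ is \eqref{eq:cat}. For $r>1$ the catalysts may come back correlated with each other, so they cannot simply be used together again. As observed by Takagi and Shiraishi \cite{TS}, they can be combined with catalysts from independent runs.

\begin{lemma}\label{lem:reuse}
In this situation, let $d\geq1$ and $L=r^{d-1}$. There is a circuit of $dL$ copies of $\Lambda$ which converts
\[
 \rho^{\otimes dL}\otimes(\tau_1\otimes\cdots\otimes\tau_r)^{\otimes L}
\]
into a state of $T^{dL}$ all of whose marginals equal $\sigma$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{d-1}$ be the standard generators of $G=(\Z/r\Z)^{d-1}$, and let $G_t$ be the subgroup generated by the $e_s$ with $s<t$. We index the gates by pairs $(t,v)$ with $1\leq t\leq d$ and $v\in G$. Every gate receives a fresh copy of $\rho$. The gates $(1,v)$ receive the initial catalysts, and the gate $(t+1,v)$ receives its system $C_i$ from the gate $(t,v+ie_t)$. Each such system is thus passed on exactly once.

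By induction, all the ancestors of a gate $(t,u)$ have their second index in $u+G_t$. The cosets $v+ie_t+G_t$, for $1\leq i\leq r$, are disjoint. So the $r$ catalysts entering $(t+1,v)$ are produced by disjoint subcircuits from independent inputs, and they are in a product state. A second induction shows that the input of every gate is $\rho\otimes\tau_1\otimes\cdots\otimes\tau_r$.
\end{proof}

\begin{cor}\label{cor:marginal}
If LOCC converts $\rho$ into $\sigma$ with marginal catalysts, then $\sigma\in\Many(\rho)$. In particular, for two parties, $E_D(\rho)=0$ implies $E_D(\sigma)=0$, and $K_D(\rho)=0$ implies $K_D(\sigma)=0$.
\end{cor}

\begin{proof}
Let $K$ be the dimension of $C_1\cdots C_r$. Comparison with the maximally mixed state shows that the auxiliary state of Lemma \ref{lem:reuse} has $E_R\leq L\ln K$. By Theorem \ref{thm:sublinear}, $\sigma$ is within $\sqrt{2(\ln K)/d}$ of $\Many(\rho)$ for the norm $\|\cdot\|_M$. As $d$ is arbitrary, $\sigma\in\Many(\rho)$.

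If $E_D(\rho)=0$, then $I\leq0$ on $\Many(\rho)$, by \eqref{eq:DW} and continuity. Every LOCC image of a tensor power of $\sigma$ lies in $\Many(\rho)$, so \eqref{eq:AF} gives $E_D(\sigma)=0$. The argument for $K_D$ is the same, with $J$ in place of $I$.
\end{proof}

For example, let $F$ be the flip on $\mathbb C^8\otimes\mathbb C^8$. The Werner state $(23I-3F)/1448$ is not PPT, and has $E_D=K_D=0$ \cite{Faisal,BHPTW}. By Corollary \ref{cor:marginal}, no choice of marginal catalysts extracts Bell pairs or secret bits from it.

\section{Catalytic activation of Bell nonlocality}\label{sec:bell}

In this section there are two parties, who may not communicate. The allowed channels, called LOSR, are the convex combinations of products of local channels. A state is \emph{local} if the correlations of any finitely many local measurements on it are a mixture of deterministic strategies. It is \emph{catalytically nonlocal} if some LOSR channel converts it, as in \eqref{eq:cat}, into a state which is not local.

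\begin{thm}\label{thm:bell}
For a bipartite state $\rho$, the following are equivalent:
\begin{enumerate}
\item $\rho^{\otimes n}$ is nonlocal for some $n$,
\item $\rho$ is catalytically nonlocal,
\item some LOSR channel converts $\rho$ into a nonlocal state with finite dimensional marginal catalysts.
\end{enumerate}
\end{thm}

Rejection sampling requires communication, so we need another tool. By a \emph{game} we mean a two-player game with finitely many questions and answers, whose winning condition is a function of the questions and answers. Its \emph{classical value} is the largest winning probability of a deterministic strategy. We rely on Rao's concentration bound for parallel repetition.

\begin{thm}[\cite{Rao}]\label{thm:rao}
For every game with classical value $v$ and every $\delta>0$, there is $\kappa>0$ with the following property. When $m$ independent instances are played in parallel, any deterministic strategy wins more than $(v+\delta)m$ of them with probability at most $2e^{-\kappa m}$.
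\end{thm}

A Bell inequality has real coefficients, and we first have to turn it into a game.

\begin{lemma}\label{lem:game}
If $\sigma$ is nonlocal, then there is a game which local measurements on $\sigma$ win with probability greater than its classical value.
\end{lemma}

\begin{proof}
By separation and rescaling, there is a payoff $\beta(s,t,a,b)\in[0,1]$, depending on uniformly random questions $s,t$ and on answers $a,b$, with the following property. Its expectation is at most $u$ for all deterministic strategies, and it equals $u+3\eta$ for some measurements on $\sigma$, where $\eta>0$.

Enlarge the questions to uniformly random pairs $(s,i)$ and $(t,j)$, with $1\leq i,j\leq k$. Independently for each tuple $(s,i,t,j,a,b)$, declare it winning with probability $\beta(s,t,a,b)$. For a fixed strategy, the winning probability in this random game is an average of at least $k^2$ independent variables with values in $[0,1]$. By Hoeffding's inequality, it is within $\eta$ of its mean except with probability $2e^{-2\eta^2k^2}$. This mean is at most $u$ for each of the $e^{O(k)}$ deterministic strategies, and it is $u+3\eta$ for the given measurements. For large $k$, a union bound yields a game with classical value at most $u+\eta$ which the measurements win with probability at least $u+2\eta$.
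\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bell}]
The passage from (1) to a catalyst is due to \cite{BBGLS}, and we recall it. Let $\Gamma$ be the local channel which puts all of $\rho^{\otimes n}$ into the first of $n$ outputs and a product state into each of the others, with local flags to distinguish the two cases. By Proposition \ref{prop:block}, a finite dimensional catalyst produces the flagged mixture of $\rho^{\otimes n}$, with weight $1/n$, and a product state. This mixture violates any Bell inequality that $\rho^{\otimes n}$ violates, since on the product branch the parties can use an optimal deterministic strategy. So (1) implies both (2) and (3).

Assume (3), and let $\sigma$ be the nonlocal output. By Lemma \ref{lem:game}, there is a game with classical value $v$ which $\sigma$ wins with probability $v+2\delta$, where $\delta>0$. Let $m=dL$ as in Lemma \ref{lem:reuse}. The players run the circuit of that lemma, which is LOSR, and use the $j$-th output for the $j$-th of $m$ instances of the game. The expected fraction of wins is $v+2\delta$. Hence the event $W$ that they win more than $(v+\delta)m$ instances has probability at least $\delta$.

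Let $K$ be the dimension of $C_1\cdots C_r$ and let $\gamma$ be its maximally mixed state. Then
\[
 (\tau_1\otimes\cdots\otimes\tau_r)^{\otimes L}\leq K^L\gamma^{\otimes L}.
\]
The probability of $W$ is a positive linear function of the initial state of the catalysts. So if the players start from $\gamma^{\otimes L}$ instead, it is still at least $\delta K^{-L}$. But now their strategy uses only $\rho^{\otimes m}$ and shared randomness. If $\rho^{\otimes m}$ is local, Theorem \ref{thm:rao} implies that
\[
 \delta K^{-L}\leq2e^{-\kappa dL}.
\]
This fails as soon as $\kappa d>\ln(2K/\delta)$, which proves (1).

Finally assume (2), with a catalyst $\tau$ which may be infinite dimensional. We run the machine for $m$ steps, and as before $W$ has probability at least $\delta$. With the notation of Lemma \ref{lem:ac}, choose $k$ such that $\|\Pi_k\tau\Pi_k-\tau\|_1\leq\delta/2$. Since $\Pi_k\tau\Pi_k\leq k\gamma$, the event $W$ has probability at least $\delta/(2k)$ when the machine starts from the product state $\gamma$. This bound does not depend on $m$, so by Theorem \ref{thm:rao} the state $\rho^{\otimes m}$ is nonlocal for large $m$.
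\end{proof}

\begin{remark}
Two questions remain. Corollary \ref{cor:marginal} places the states reached with marginal catalysts in $\Many(\rho)$, and we do not know whether they always lie in the smaller set $\Marg(\rho)$. We also do not know whether Theorem \ref{thm:bell} holds for three or more parties, since Theorem \ref{thm:rao} is a statement about two players.
\end{remark}

\appendix

\section{Catalysts from protocols on many copies}

For completeness we include the known construction behind \eqref{eq:known}, see \cite{DFLY,SS,KDS,LS}.

\begin{prop}\label{prop:block}
Let $\Gamma$ be an LOCC channel from $S^n$ to $T^n$, and let $\omega=\Gamma(\rho^{\otimes n})$. Then there is a catalytic conversion $(\Lambda,\tau)$ of $\rho$ into $\overline\omega$, where $\tau$ is finite dimensional and can be prepared from copies of $\rho$ by LOCC. If $\Gamma$ is LOSR, then so is $\Lambda$.
\end{prop}

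\begin{proof}
The system $C$ consists of $n-1$ copies of $S$, $n-1$ copies of $T$, and a counter $k\in\{0,\dots,n-1\}$ of which every party holds a copy. Unused places are kept in a fixed product state. Let $\xi_k$ be the state in which the counter reads $k$ and the memory holds $\rho^{\otimes k}\otimes\omega_{[n-1-k]}$, where $\omega_{[j]}$ is the restriction of $\omega$ to its first $j$ outputs. Put $\tau=\frac1n\sum_k\xi_k$. LOCC prepares this state from $2n-1$ copies of $\rho$.

In the channel $\Lambda$, each party reads its own counter. If $k<n-1$, the parties store the input, emit the last stored copy of $T$, and increase the counter. This leaves $C$ in the state $\xi_{k+1}$, and the output is $\omega_{n-1-k}$. If $k=n-1$, they apply $\Gamma$ to the stored copies of $\rho$ and the input, emit the last output, store the others, and reset the counter. This leaves $C$ in the state $\xi_0$, and the output is $\omega_n$. Averaging over $k$ gives \eqref{eq:cat} with $\sigma=\overline\omega$.
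\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} R. Alicki and M. Fannes, \emph{Continuity of quantum conditional information}, J. Phys. A \textbf{37} (2004), L55--L57.

\bibitem{BBGLS} J. Bavaresco, N. Brunner, A. Girardin, P. Lipka-Bartosik and P. Sekatski, \emph{Catalytic activation of Bell nonlocality}, arXiv:2504.02042.

\bibitem{BD} D. Blackwell and L. Dubins, \emph{Merging of opinions with increasing information}, Ann. Math. Statist. \textbf{33} (1962), 882--886.

\bibitem{BHPTW} V. Blakaj, K. Horodecki, S. Poszwa, T. Theurer and M. Winczewski, \emph{NPT states with zero distillable secret key}, arXiv:2611.37775.

\bibitem{DW} I. Devetak and A. Winter, \emph{Distillation of secret key and entanglement from quantum states}, Proc. R. Soc. A \textbf{461} (2005), 207--235.

\bibitem{DFLY} R. Duan, Y. Feng, X. Li and M. Ying, \emph{Multiple-copy entanglement transformation and entanglement catalysis}, Phys. Rev. A \textbf{71} (2005), 042319.

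\bibitem{Faisal} I. Faisal, \emph{Bound entanglement with negative partial transpose exists in every local dimension at least three}, arXiv:2611.34921.

\bibitem{GKS} R. Ganardi, T. V. Kondra and A. Streltsov, \emph{Catalytic and asymptotic equivalence for quantum entanglement}, Phys. Rev. Lett. \textbf{133} (2024), 250201.

\bibitem{vH} R. van Handel, \emph{The stability of quantum Markov filters}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{12} (2009), 153--172.

\bibitem{HHHO} K. Horodecki, M. Horodecki, P. Horodecki and J. Oppenheim, \emph{General paradigm for distilling classical key from quantum states}, IEEE Trans. Inform. Theory \textbf{55} (2009), 1898--1929.

\bibitem{HHH} M. Horodecki, P. Horodecki and R. Horodecki, \emph{Mixed-state entanglement and distillation: is there a ``bound'' entanglement in nature?}, Phys. Rev. Lett. \textbf{80} (1998), 5239--5242.

\bibitem{JP} D. Jonathan and M. B. Plenio, \emph{Entanglement-assisted local manipulation of pure quantum states}, Phys. Rev. Lett. \textbf{83} (1999), 3566--3569.

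\bibitem{KDS} T. V. Kondra, C. Datta and A. Streltsov, \emph{Catalytic transformations of pure entangled states}, Phys. Rev. Lett. \textbf{127} (2021), 150503.

\bibitem{LRS} L. Lami, B. Regula and A. Streltsov, \emph{No-go theorem for entanglement distillation using catalysis}, Phys. Rev. A \textbf{109} (2024), L050401.

\bibitem{LS} P. Lipka-Bartosik and P. Skrzypczyk, \emph{Catalytic quantum teleportation}, Phys. Rev. Lett. \textbf{127} (2021), 080502.

\bibitem{LMP} M. Lostaglio, M. P. M\"uller and M. Pastena, \emph{Stochastic independence as a resource in small-scale thermodynamics}, Phys. Rev. Lett. \textbf{115} (2015), 150402.

\bibitem{Pal} C. Palazuelos, \emph{Superactivation of quantum nonlocality}, Phys. Rev. Lett. \textbf{109} (2012), 190401.

\bibitem{Piani} M. Piani, \emph{Relative entropy of entanglement and restricted measurements}, Phys. Rev. Lett. \textbf{103} (2009), 160504.

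\bibitem{Rao} A. Rao, \emph{Parallel repetition in projection games and a concentration bound}, SIAM J. Comput. \textbf{40} (2011), 1871--1891.

\bibitem{SS} N. Shiraishi and T. Sagawa, \emph{Quantum thermodynamics of correlated-catalytic state conversion at small scale}, Phys. Rev. Lett. \textbf{126} (2021), 150502.

\bibitem{TS} R. Takagi and N. Shiraishi, \emph{Correlation in catalysts enables arbitrary manipulation of quantum coherence}, Phys. Rev. Lett. \textbf{128} (2022), 240501.

\end{thebibliography}

\end{document}
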